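\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Op}{\mathcal{S}}
\newcommand{\efxp}{EFX$^{+}$}

\title{Exact EFX with a Sublinear Number of Unallocated Goods\\ for Bounded Integer Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-freeness up to any good (EFX) for $n$ agents with additive valuations. It is open whether all goods can always be allocated under this requirement. Exact EFX is known to be achievable if $n-2$ goods are left out. The known sublinear bounds, which rest on the rainbow cycle number, give only $(1-\eps)$-EFX.

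We prove sublinear bounds for \emph{exact} EFX when every value lies in $\{0,1,\dots,W\}$. For any number of goods, there is an EFX allocation with
\[
O\Big(W n\,(\log\log n/\log n)^{1/5}\Big)
\]
unallocated goods. The bound improves to $O(Wn^{4/5})$ under the original definition of EFX, in which only positively valued goods are removed, and to $O(W^2\sqrt n)$ if no value is zero. The allocations can be found in expected time polynomial in the input size and $W$.

The main new tool is a \emph{token schedule}. It arranges all but $Wn$ of the valued goods in envy-free rounds, whose goods act as a currency when bundles change hands. This makes the rainbow cycle method applicable however large the bundles are. For unrestricted additive valuations, the existence of a sublinear bound remains open.
\end{abstract}

\section{Introduction}

How to share indivisible resources fairly is a basic question in economics and computer science. Envy cannot be avoided altogether, as one good and two agents show. The theory therefore asks how small the remaining envy can be made, and at what cost.

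\paragraph{The Setting.} There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and values a set at the sum of the values of its goods. An allocation $X=\langle X_1,\dots,X_n\rangle$ consists of disjoint subsets of $M$. Goods that lie in no bundle are \emph{unallocated}.

\paragraph{EFX and Its Relaxations.} An allocation is \emph{EFX} if $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all agents $i,j$ and all $g\in X_j$. This is the form used in~\cite{PR20,CGMMM21}. The original definition of Caragiannis et al.~\cite{CKMPSW19} asks for the inequality only when $v_i(g)>0$, and we call it \emph{\efxp}. Whether an EFX allocation of all the goods always exists is open for four or more agents. Three relaxations have received most of the attention.

\begin{itemize}
\item \textbf{Approximate EFX.} The right-hand side is multiplied by a factor $\alpha<1$. The factor $0.618$ of~\cite{AMN20} was recently raised to $1/\sqrt2$~\cite{HV26}.
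\item \textbf{Exact EFX with unallocated goods.} This line began with~\cite{CGH19}. Chaudhury et al.~\cite{CKMS21} showed that leaving out $n-1$ goods suffices. The bound was later lowered to $n-2$~\cite{BCFF22,Mahara24}.
\item \textbf{Both at once.} Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM21} introduced the rainbow cycle number and obtained $(1-\eps)$-EFX with $O((n/\eps)^{4/5})$ unallocated goods. After improvements in~\cite{BBK22,AACGMM25,CSSS23}, Sivashankar~\cite{Siv26} reached $O(\sqrt{n/\eps})$.
\end{itemize}

The third line of work trades exactness for a sublinear bound. It is natural to ask whether this trade is necessary (see the survey~\cite{Survey23}). The approximate results do not settle the question even for small integer values. To make $(1-\eps)$-EFX exact for integer values one takes $\eps$ of order $1/u$, where $u$ is the largest utility, and then $\sqrt{n/\eps}$ exceeds $n$ as soon as $u>n$. To our knowledge, no sublinear bound for exact EFX was known even for arbitrary three-valued instances over a fixed set of values. Our main result gives such a bound for every fixed range.

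\begin{theorem}\label{thm:main}
Suppose that all values lie in $\{0,1,\dots,W\}$. Then there is an EFX allocation with
$O\big(Wn\,(\log\log n/\log n)^{1/5}\big)$ unallocated goods.
\end{theorem}

There is no restriction on the number of goods, on the number of distinct valuations, or on which values are zero. The saving over $n$ becomes polynomial under the original definition, and in two natural special cases.

\begin{theorem}\label{thm:plus}
Suppose that all values lie in $\{0,1,\dots,W\}$. Then there is an \efxp{} allocation with $O(Wn^{4/5})$ unallocated goods.
\end{theorem}

\begin{theorem}\label{thm:special}
\begin{enumerate}
\item[(a)] If all values lie in $\{1,\dots,W\}$, there is an EFX allocation with $O(W^2\sqrt n)$ unallocated goods.
\item[(b)] If all values are real numbers in $\{0\}\cup[1,W]$, there is an EFX allocation with $O((Wmn)^{1/3})$ unallocated goods.
\end{enumerate}
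\end{theorem}

All implicit constants are absolute. For integer values, the allocations can be found in expected time polynomial in $n$, $m$ and $W$. The existence proofs use only that each agent's positive values lie in $[1,W]$ and take at most $W$ distinct values. After scaling, Theorem~\ref{thm:main} therefore gives $o(n)$ unallocated goods for \emph{every fixed finite set of possible values}.

These results do not settle the question for arbitrary additive valuations. Section~\ref{sec:limits} explains where the restriction on values is needed.

The proofs are organized around the following object.

\begin{definition}\label{def:schedule}
A \emph{token schedule} gives each agent $i$ an integer \emph{lifetime} $t_i\ge0$ and goods $c_i(1),\dots,c_i(t_i)$, called her \emph{tokens}. All tokens are distinct, and $c_i(s)$ is said to belong to \emph{round} $s$. Write $\delta_i(s)=v_i(c_i(s))$ for $1\le s\le t_i$, and $\delta_i(s)=0$ for $s>t_i$. We require that
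\begin{enumerate}
\item[(i)] $\delta_i(1)\ge\delta_i(2)\ge\dots\ge\delta_i(t_i)>0$ for every $i$, and
\item[(ii)] $v_i(c_j(s))\le\delta_i(s)$ for all $i,j$ and all $s\le t_j$.
\end{enumerate}
A good is \emph{contested} if it is not a token and some agent values it positively.
\end{definition}

We show that there is a schedule with at most $Wn$ contested goods. We then show how to place most contested goods while giving up only few tokens.

\subsection{Further Related Work}

EFX allocations of all the goods exist for identical valuations~\cite{PR20}, for three agents~\cite{CGM24}, and for three types of agents~\cite{HGNV25}. They also exist for two-valued instances, and when each agent's values lie within a factor of two~\cite{ABFHV21}. For three-valued instances, $2/3$-EFX is achievable~\cite{AFS24}. For restricted additive valuations, exact EFX is achievable with $\lfloor n/2\rfloor-1$ unallocated goods~\cite{ARS22}. On the negative side, it may be impossible to allocate all the goods when valuations are submodular~\cite{AMMMSSW26}, or all the chores when costs are additive~\cite{HT26}.

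Several of our ingredients have predecessors. Minimal envied sets and champion cycles come from~\cite{CKMS21,CGM24}, which extend envy-cycle elimination~\cite{LMMS04}. The use of the rainbow cycle number, together with a count of the agents who value each unallocated good, comes from~\cite{CGMMM21}. Discarding the goods of a Hall violator to obtain an envy-free matching is the idea of Gan, Suksompong and Voudouris~\cite{GSV19} for house allocation. The algorithm for two-valued instances in~\cite{ABFHV21} also works in rounds of matchings, with some agents sitting out.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:tech} outlines the argument. Section~\ref{sec:prelim} states the rainbow cycle bound and constructs a token schedule. Section~\ref{sec:reduction} turns a schedule into an EFX allocation. Section~\ref{sec:tokens} bounds the number of tokens lost and proves Theorem~\ref{thm:main}. Section~\ref{sec:poly} proves Theorems~\ref{thm:plus} and~\ref{thm:special}, and Section~\ref{sec:limits} discusses limitations.

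\section{Our Techniques}\label{sec:tech}

\paragraph{Tokens as a currency.} The rainbow cycle method needs most agents to value few unallocated goods. For exact EFX this can fail when utilities are large, so we take most of each utility out of the exchange process.

By Definition~\ref{def:schedule}, agent $i$ values her own first $t$ tokens at least as much as the first $t$ tokens of anybody else. A bundle can thus be described as a set $Z$ of ordinary goods together with a number $t$. When the bundle changes hands, only $Z$ moves, and the new owner takes \emph{her own} tokens up to round $t$. Only the sets $Z$ then enter the counting argument.

\paragraph{Why tokens get dropped.} Suppose that two agents value one good at $7$ and many other goods at $3$. If they hold equally many small goods, the large good cannot be added to either bundle. Its owner has to give up two small goods. In general, an agent may have to drop up to $W-1$ of her last tokens. This could cost $\Theta(Wn)$ goods in total, and most of our work goes into avoiding that loss.

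\paragraph{Windows.} We \emph{open} some rounds, which means that their tokens are treated as ordinary goods. Consider an agent whose lifetime ends deep inside a long window of open rounds. She can be forced to drop a token only if her set $Z$ contains no good from that window. In that case $Z$ has many goods that precede the window, and few agents can be in this position. However, each window must be much longer than all the earlier ones together, so we can afford only few windows.

\paragraph{Receivers.} A token of a late round is worthless to an agent with a short lifetime. Conversely, an agent who values that token holds many more tokens than the short-lived agent, and is far from envying her. Late tokens can therefore be given to short-lived agents, provided that nobody envies these \emph{receivers}. We keep the receivers unenvied by giving them the lowest priority in every exchange. A greedy sweep over the lifetimes then shows that all but $o(n)$ agents can be handled by a window or by the receivers.

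\section{Preliminaries and Tools}\label{sec:prelim}

Throughout, $W$ is a positive integer and every value lies in $\{0\}\cup[1,W]$. An agent \emph{values} a good if her value for it is positive. We write $Z+g$ and $Z-g$ for $Z\cup\{g\}$ and $Z\setminus\{g\}$. Rounds are positive integers, and an interval of rounds means the positive integers in that interval. Logarithms are to base two.

We use the linear bound on the rainbow cycle number in the following form.

\begin{theorem}[Sivashankar~\cite{Siv26}]\label{thm:rainbow}
Let $d\ge2$, and let $G$ be a digraph whose vertices are partitioned into more than $ed$ nonempty parts of size at most $d$. Suppose that every vertex has an in-neighbor in every other part. Then $G$ has a directed cycle with at most one vertex in each part, and one can be found in expected polynomial time.
\end{theorem}

\begin{lemma}\label{lem:schedule}
If every agent has at most $W$ distinct positive values, then a token schedule with at most $Wn$ contested goods can be computed in polynomial time. If no value is zero, all its lifetimes are equal.
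\end{lemma}

\begin{proof}
Maintain a set $Q$ of remaining goods, initially $M$. An agent is \emph{active} if she values a good in $Q$. Join each active agent to all her most valuable goods in $Q$. While there is an active agent, do the following.
\begin{itemize}
\item If some matching covers all the active agents, declare its goods to be their tokens of the next round, and remove them from $Q$.
\item Otherwise, by Hall's theorem, some set $S$ of active agents has fewer than $\abs S$ neighbors. Remove these neighbors from $Q$. They become contested.
\end{itemize}
An agent never becomes active again, so she receives tokens in an initial segment of the rounds. Moreover, $\delta_i(s)$ is the largest value of $i$ for a good in $Q$ when round $s$ is formed, even if $i$ is inactive. This gives (i) and (ii).

A step of the second kind creates fewer than $\abs S$ contested goods, and it strictly lowers the largest remaining value of every member of $S$. This happens at most $W$ times to each agent. The goods left in $Q$ at the end are valued by nobody. Hence at most $Wn$ goods are contested. If no value is zero, all the agents stay active until $Q$ is empty.
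\end{proof}

\section{Relating the Number of Unallocated Goods to the Open Rounds}\label{sec:reduction}

Fix a token schedule and let $T=\max_i t_i$. Fix also a finite set $\Op$ of \emph{open} rounds. All other rounds are \emph{closed}. The set $V$ of \emph{common goods} consists of all the goods except the tokens of closed rounds. For $t\ge0$ let
\[
\ell_i(t)=\sum_{s>t,\ s\notin\Op}\delta_i(s)
\]
be the value that agent $i$ loses by giving up her closed tokens after round $t$.

Finally, fix a set $A$ of agents, possibly empty, that is \emph{separated}. This means that for distinct $i,j\in A$ with $t_i\le t_j$, the interval $(t_i,t_j]$ contains at least $W$ closed rounds.

\paragraph{Packages and states.} A \emph{package} is a pair $(Z,t)$ with $Z\subseteq V$ and $0\le t\le T$. Its \emph{worth} to agent $i$ is
\[
w_i(Z,t)=v_i(Z)-\ell_i(t).
\]
A \emph{state} gives each agent $j$ a package $(Z_j,h_j)$, where the sets $Z_j$ are disjoint. The \emph{threshold} of $j$ is $\tau_j=w_j(Z_j,h_j)$, and the \emph{pool} is $P=V\setminus\bigcup_jZ_j$. The state induces the allocation
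\[
X_j=Z_j\cup\{c_j(s): s\le\min(h_j,t_j),\ s\notin\Op\}.
\]
Agent $j$ \emph{drops} her tokens of the closed rounds after $h_j$. The unallocated goods are exactly the pool and the dropped tokens. By Definition~\ref{def:schedule},
\begin{equation}\label{eq:values}
v_i(X_i)=\ell_i(0)+\tau_i,\qquad
v_i(X_j)\le \ell_i(0)+v_i(Z_j)-\ell_i(\min(h_j,t_j)).
\end{equation}

Agent $i$ \emph{wants} a set $Z$ if $v_i(Z)>\tau_i$, and she wants a package $(Z,t)$ if $w_i(Z,t)>\tau_i$. A set or package is \emph{wanted} if some agent wants it.

\begin{definition}\label{def:valid}
A state is \emph{valid} if every agent $j$ has $\tau_j\ge\sum_{s\in\Op}\delta_j(s)$ and the following conditions hold.
\begin{enumerate}
\item[(a)] No proper subset of $Z_j$ is wanted.
\item[(b)] If $h_j\ge1$, then $(Z_j,h_j-1)$ is not wanted.
\item[(c)] $\ell_j(h_j)<W$. If $j$ drops a token, and $s^*$ is the last closed round in $[1,t_j]$, then $Z_j$ contains no token of a round later than $s^*$.
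\item[(d)] If $j\in A$, then $(Z_j,h_j)$ is not wanted.
\end{enumerate}
\end{definition}

Note that conditions (a)--(d) for a fixed package and owner remain true when thresholds increase.

\begin{lemma}\label{lem:efx}
The allocation induced by a valid state is EFX. Each agent drops fewer than $W$ tokens, nobody envies an agent in $A$, and for all $i,j$,
\begin{equation}\label{eq:slack}
v_i(X_j)\le v_i(X_i)+W-\ell_i(t_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in X_j$. If $g\in Z_j$, then (a) gives $v_i(X_j-g)\le\ell_i(0)+v_i(Z_j-g)\le\ell_i(0)+\tau_i$.

Otherwise $g=c_j(s)$ for a closed round $s\le h_j$. Since $\delta_i$ is non-increasing, $\ell_i(h_j-1)\le\ell_i(h_j)+\delta_i(s)$. Bounding each remaining closed token of $j$ by Definition~\ref{def:schedule}(ii) and using (b), we get
\[
v_i(X_j-g)\le v_i(Z_j)+\ell_i(0)-\ell_i(h_j)-\delta_i(s)
\le\ell_i(0)+w_i(Z_j,h_j-1)\le\ell_i(0)+\tau_i .
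\]
So the allocation is EFX.

Each token is worth at least $1$ to its agent, so (c) bounds the number of dropped tokens. By~\eqref{eq:values} we have $v_i(X_j)\le\ell_i(0)+w_i(Z_j,h_j)$, and so (d) excludes envy towards $A$. Finally, (a) and $\tau_i\ge0$ imply $v_i(Z_j)\le\tau_i+W$. Together with~\eqref{eq:values}, this gives~\eqref{eq:slack}.
\end{proof}

\paragraph{Champions.} Let $S\subseteq V$ be wanted in a valid state. Choose an inclusion-minimal wanted set $Z\subseteq S$. The package $(Z,T)$ is wanted, so there is a smallest $t$ for which $(Z,t)$ is wanted. The \emph{champion} of $S$ is an agent who wants $(Z,t)$, chosen outside $A$ if possible. We call $(Z,t)$ her \emph{prize}. Remaining ties are broken in a fixed way.

\begin{lemma}\label{lem:champion}
If the champion $j$ of $S$ receives her prize $(Z,t)$ and no threshold decreases, then (a)--(d) hold for $j$.
\end{lemma}

\begin{proof}
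Conditions (a) and (b) follow from the choice of $Z$ and $t$. In the rest of the proof, thresholds are those before the change. They are nonnegative, so $Z\neq\emptyset$. By minimality, $v_i(Z)\le\tau_i+W$ for all $i$. Consequently,
\begin{equation}\label{eq:smallloss}
\text{every agent $i$ who wants $(Z,t)$ has $\ell_i(t)<W$.}
\end{equation}
This gives the first part of (c).

For the second part, suppose that $j$ drops a token, so that $s^*>t$. Assume that $Z$ contains a token $g$ of a round later than $s^*$. Then $v_i(g)\le\delta_i(s^*)\le\ell_i(t)$ for every $i$, because $s^*$ is a closed round after $t$. Hence $w_i(Z,t)\le v_i(Z-g)\le\tau_i$ for every $i$. This contradicts the fact that $j$ wants $(Z,t)$.

For (d), let $j\in A$. Then every agent who wants $(Z,t)$ lies in $A$. Any such agent $i$ has $t\le t_i$. This is clear if $t=0$. Otherwise she does not want $(Z,t-1)$, which forces $\delta_i(t)>0$. Suppose that two agents $i,i'$ with $t_i\le t_{i'}$ want $(Z,t)$. By separation, $\ell_{i'}(t)\ge\ell_{i'}(t_i)\ge W$, contrary to~\eqref{eq:smallloss}. So only $j$ wants $(Z,t)$, and she stops wanting it once she holds it.
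\end{proof}

\paragraph{Update rules.} We start from the state in which each agent $j$ holds her tokens of the open rounds as $Z_j$, with $h_j=T$. Then $\tau_j=\sum_{s\in\Op}\delta_j(s)$. No set $Z_j$ is wanted, by Definition~\ref{def:schedule}(ii), and no token is dropped. So this state is valid. We use three rules, adapted from~\cite{CKMS21}.

\begin{description}
\item[$U_1$.] If $g\in P$ and $Z_j+g$ is not wanted, add $g$ to $Z_j$.
\item[$U_2$.] If $P$ is wanted, its champion exchanges her package for her prize.
\item[$U_3$.] Let $j_1,\dots,j_r$ be distinct agents, with $r\ge1$ and indices modulo $r$. Let each $S_k$ be either $Z_{j_k}$ or $Z_{j_k}+g_k$, where the goods $g_k$ are distinct members of $P$. If every $S_k$ is wanted and has champion $j_{k+1}$, then all these agents exchange their packages for their prizes.
\end{description}
Common goods that are no longer held return to the pool.

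In $U_1$, agent $j$ does not want $Z_j+g$, which means that $v_j(g)=0$ and $\ell_j(h_j)=0$. So all thresholds are unchanged, and the state stays valid. In $U_2$ and $U_3$, the sets in the prizes are disjoint from each other and from those of the uninvolved agents. Every participating agent's threshold strictly increases, and the other thresholds are unchanged. So the state stays valid by Lemma~\ref{lem:champion}.

\begin{theorem}\label{thm:pool}
Let $\mu$ be the number of common goods that some agent values. There is a valid state whose pool is not wanted and satisfies
\[
\abs P\le 8(W\mu n)^{1/3}+11 .
\]
For integer values, it can be found in expected time polynomial in $n$, $m$ and $W$.
\end{theorem}

\begin{proof}
If $\mu=0$, rule $U_1$ empties the pool. So let $\mu\ge1$ and put $y=(W\mu n)^{1/3}$. Consider a valid state in which $U_1$ and $U_2$ do not apply and $\abs P>8y+11$. We show how to apply $U_3$.

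For each $j$ such that $Z_j$ is wanted, let $j$ point to the champion of $Z_j$. A cycle of pointers is an instance of $U_3$, so assume that there is none. Then following the pointers from any agent $i$ ends at a \emph{root} $r(i)$, that is, an agent whose set is not wanted.

Let $j$ be a root and $g\in P$. The set $Z_j+g$ is wanted, since $U_1$ does not apply. Its champion $i$ values $g$, since she does not want $Z_j$. Define $f_g(j)=r(i)$.

\emph{Many of the maps $f_g$ have a small image.} Put $u=y^2/n$, and call agent $i$ \emph{high} if $\tau_i>u$. A high agent holds more than $u/W$ common goods that she values. So there are at most $\mu W/u=y$ high agents. Any other agent has $v_i(P)\le\tau_i\le u$, and thus values at most $u$ goods in the pool. By averaging, at least half of the goods in $P$ are each valued by at most $2nu/\abs P<y/4$ agents who are not high. Let $P'$ be the set of these goods. For $g\in P'$, the image of $f_g$ has at most $d=\lfloor5y/4\rfloor+2$ elements. Also $\abs{P'}>4y+5.5>ed$.

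\emph{A rainbow cycle gives an update.} Form a digraph with one part for each $g\in P'$. The vertices of this part are the pairs $(g,j)$ with $j$ in the image of $f_g$. For every vertex $(g',j)$ and every $g\in P'\setminus\{g'\}$, add an edge from $(g,f_g(j))$ to $(g',j)$. Theorem~\ref{thm:rainbow} gives a cycle that uses each part at most once. Read backwards, it is a closed walk on the roots whose steps are made by maps $f_g$ with distinct goods $g$. A shortest closed subwalk consists of distinct roots $j_1,\dots,j_q$ and distinct goods $g_1,\dots,g_q$ with $f_{g_k}(j_k)=j_{k+1}$, indices modulo $q$.

Replace each step $j_k\to j_{k+1}$ by the step from $j_k$ to the champion of $Z_{j_k}+g_k$, followed by the pointer path from that champion to $j_{k+1}$. Pointer paths that end at distinct roots are disjoint. So the resulting cycle is an instance of $U_3$.

\emph{Termination.} Rules $U_2$ and $U_3$ increase $\sum_i\tau_i$, while $U_1$ preserves this sum and shrinks the pool. There are finitely many states, so the process stops in a state of the required kind. For integer values, $\sum_i\tau_i$ is an integer between $0$ and $nmW$, and $U_1$ is applied at most $m$ times in a row. Each update can be found in expected polynomial time.
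\end{proof}

For the schedule of Lemma~\ref{lem:schedule}, we have
\begin{equation}\label{eq:mu}
\mu\le n\,(W+\abs{\Op}).
\end{equation}
The pool is therefore of size $o(n)$ whenever $W$ is fixed and $o(n)$ rounds are open. It remains to control the dropped tokens.

\section{Bounds on the Number of Dropped Tokens}\label{sec:tokens}

In this section we use the schedule of Lemma~\ref{lem:schedule}. We first prove the two lemmas that limit the loss, and then choose $\Op$ and $A$.

\begin{lemma}[Windows]\label{lem:window}
Let $a\le b$ be integers and let $\rho,x>0$. Suppose that all rounds in $(a,b]$ are open and that at most $x-W$ open rounds are less than or equal to $a$. Then in any valid state, at most $Wn/\rho$ agents with $a+\rho x\le t_i\le b$ drop a token.
\end{lemma}

\begin{proof}
Let $i$ be such an agent who drops a token. The last closed round in $[1,t_i]$ is at most $a$, and in particular $a\ge1$. By (c), every good in $Z_i$ that she values is either contested or a token of an open round at most $a$. There are at most $Wn+(x-W)n=xn$ such goods. On the other hand,
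\[
v_i(Z_i)\ge\tau_i\ge\sum_{s\in\Op}\delta_i(s)\ge t_i-a\ge\rho x .
\]
So $Z_i$ contains at least $\rho x/W$ of them. The sets $Z_i$ are disjoint, and the claim follows.
\end{proof}

For a positive integer $k$, put
\[
\sigma(k)=W\ceil{Wn/k}+2W .
\]

\begin{lemma}[Receivers]\label{lem:receivers}
Let $B$ be a set of $k\ge1$ agents. Let $\theta\ge0$ be an integer such that $t_j\le\theta$ for all $j\in B$, and all rounds after $\theta$ are closed. In any valid state, the tokens dropped by agents with $t_i>\theta+\sigma(k)$ can be added to the bundles of $B$ so that the allocation is \efxp. If $B\subseteq A$, it is EFX.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these tokens, so that $\abs Y\le Wn$. An agent drops fewer than $W$ tokens, and they are her last closed ones. Hence every token in $Y$ belongs to a round later than $\theta+\sigma(k)-W$. Split $Y$ into sets $Y_j$, $j\in B$, each of size at most $\ceil{Wn/k}$, and give $Y_j$ to $j$. No utility decreases, so it suffices to examine how an agent $i$ sees a bundle $X_j\cup Y_j$ with $j\in B$.

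Suppose that $i$ values a token in $Y_j$. By Definition~\ref{def:schedule}(ii), $t_i>\theta+\sigma(k)-W$. Thus
\[
\ell_i(t_j)\ge\ell_i(\theta)\ge\sigma(k)-W=W\ceil{Wn/k}+W\ge v_i(Y_j)+W .
\]
By~\eqref{eq:slack}, she does not envy $X_j\cup Y_j$.

Suppose instead that $v_i(Y_j)=0$. Every good in the new bundle that she values lies in $X_j$, so the \efxp{} inequalities follow from Lemma~\ref{lem:efx}. If $j\in A$, she did not envy $X_j$, and so she does not envy $X_j\cup Y_j$.
\end{proof}

\paragraph{Choosing the windows and the receivers.} Let $L$ be a positive integer, and set
\[
k=L^4,\qquad \rho=WL^5 .
\]
We build $\Op$ and $A$, both initially empty, in at most $k$ phases. We sweep through the agents in order of lifetime and mark each as \emph{covered} or \emph{skipped}. If no agent is unmarked at the start of a phase, we stop. Otherwise, phase $p$ runs as follows.

\begin{enumerate}
\item Choose an unmarked agent of smallest lifetime $t^*$ and add her to $A$. With $x=W+\abs{\Op}$, open the rounds in $(t^*-\rho x,t^*]$. Set $b=t^*$.
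\item Define a length $\lambda$ and a quota $q$ by
\[
(\lambda,q)=
\begin{cases}
\big(\rho(W+\abs{\Op})+W,\ \ n/(Lk)\big)&\text{if }p<k,\\[2pt]
\big(\sigma(k),\ \ n/L\big)&\text{if }p=k.
\end{cases}
\]
If more than $q$ agents have their lifetime in $(b,b+\lambda]$, open these rounds, replace $b$ by $b+\lambda$, and repeat this step. We call this an \emph{extension}.
\item Mark the agents with lifetime in $[t^*,b]$ as covered, and those with lifetime in $(b,b+\lambda]$ as skipped.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
The set $A$ is separated, and at most $2n/L$ agents are skipped. In any valid state, at most $n/L$ covered agents drop a token. Moreover,
\[
W+\abs{\Op}\le W(\rho+2)^{2L^5}+L\,\sigma(k).
\]
\end{lemma}

\begin{proof}
Suppose that a phase $p<k$ ends with the value $b$, and let $x=W+\abs{\Op}$ at that time. If there is a next phase, it has $t^*>b+\rho x+W$, and it opens only rounds later than $t^*-\rho x>b+W$. Hence the rounds $b+1,\dots,b+W$ stay closed. They lie between the lifetimes of the two agents added to $A$ in these phases. So $A$ is separated.

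The same observation shows that the windows are opened from left to right. Lemma~\ref{lem:window} therefore applies to each phase, with the $x$ of Step~1 and $a=t^*-\rho x$. In total, at most $k\cdot Wn/\rho=n/L$ covered agents drop a token. The number of skipped agents is at most $(k-1)\cdot n/(Lk)+n/L\le2n/L$.

Each extension in a phase $p<k$ covers more than $n/(Lk)$ new agents, so there are fewer than $Lk$ of them altogether. Each of these extensions, and each execution of Step~1, multiplies $W+\abs{\Op}$ by at most $\rho+2$. There are at most $Lk+k\le2L^5$ such operations. They are followed by fewer than $L$ extensions in phase $k$, each of which opens $\sigma(k)$ rounds.
\end{proof}

\paragraph{Putting it together.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W>\log n$, or if $n$ is below an absolute constant, the claim follows from~\cite{CKMS21}, where an EFX allocation with at most $n-1$ unallocated goods is computed in pseudo-polynomial time.

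Otherwise, let $L$ be the largest positive integer with
\[
(WL^5+2)^{3L^5}\le n .
\]
For large $n$, this inequality holds whenever $L^5\le\log n/(9\log\log n)$. Hence
\[
L=\Omega\big((\log n/\log\log n)^{1/5}\big).
\]
Construct $\Op$ and $A$ as above, and take the valid state given by Theorem~\ref{thm:pool}. It induces an EFX allocation.

If some agents are unmarked, then all $k$ phases were executed and $\abs A=k$. Let $\theta$ be the final value of $b$. Every unmarked agent has $t_i>\theta+\sigma(k)$. By Lemma~\ref{lem:receivers} with $B=A$, all the tokens they drop can be allocated while preserving EFX. The remaining dropped tokens belong to covered or skipped agents. By Lemmas~\ref{lem:efx} and~\ref{lem:sweep}, there are at most $3Wn/L$ of them.

It remains to bound the pool. The choice of $L$ gives $(\rho+2)^{2L^5}\le n^{2/3}$ and $L^4\le n^{1/3}$. Since $\sigma(k)\le W^2n/L^4+3W$, Lemma~\ref{lem:sweep} gives
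\[
W+\abs{\Op}\le Wn^{2/3}+\frac{W^2n}{L^3}+3WL\le\frac{5W^2n}{L^3}.
\]
By Theorem~\ref{thm:pool} and~\eqref{eq:mu},
\[
\abs P\le 8\Big(\frac{5W^3n^3}{L^3}\Big)^{1/3}+11\le\frac{14Wn}{L}+11 .
\]
So at most $17Wn/L+11$ goods are unallocated, as claimed.
\end{proof}

\section{Leaving Polynomially Fewer Goods Unallocated}\label{sec:poly}

Throughout this section, $A=\emptyset$. Under \efxp{} the receivers need not be unenvied. We can then take many of them, and one window suffices.

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Use the schedule of Lemma~\ref{lem:schedule}. Put $L=\ceil{n^{1/5}}$ and $\rho=WL$. Let $B$ consist of $\ceil{n/L}$ agents with the smallest lifetimes, and let $t^*$ be the largest lifetime in $B$. Put $\lambda=\sigma(\abs B)$, so that $\lambda\le W^2L+2W$.

Open the rounds in $(t^*-\rho W,t^*]$ and set $b=t^*$. As long as more than $n/L$ agents have their lifetime in $(b,b+\lambda]$, open these rounds and increase $b$ by $\lambda$. This happens fewer than $L$ times, so $W+\abs{\Op}\le5W^2L^2$. By Theorem~\ref{thm:pool} and~\eqref{eq:mu}, there is a valid state with
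\[
\abs P=O\big(Wn^{2/3}L^{2/3}\big)=O(Wn^{4/5}).
\]

Fewer than $n/L$ agents have $t_i<t^*$. By Lemma~\ref{lem:window} with $x=W$, at most $Wn/\rho=n/L$ agents with $t_i\in[t^*,b]$ drop a token. At most $n/L$ agents have $t_i\in(b,b+\lambda]$. The tokens dropped by all later agents are allocated by Lemma~\ref{lem:receivers} with $\theta=b$. So at most $3Wn/L\le3Wn^{4/5}$ dropped tokens stay unallocated, and the allocation is \efxp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
(a) In the schedule of Lemma~\ref{lem:schedule}, all lifetimes equal $T$. Put $\rho=\ceil{\sqrt n}$, open the rounds in $(T-\rho W,T]$, and take the state of Theorem~\ref{thm:pool}. By Lemma~\ref{lem:window} with $x=W$, at most $Wn/\rho$ agents drop a token. So at most $W^2\sqrt n$ tokens are dropped.

There are at most $nW(1+\rho)$ common goods, so some agent $i$ has $\abs{Z_i}\le W(1+\rho)$. She values every good at $1$ or more, and she does not want the pool. Therefore
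\[
\abs P\le v_i(P)\le\tau_i\le W\abs{Z_i}\le W^2(1+\rho).
\]

(b) Use the schedule in which every lifetime is zero. There are no tokens, and $\mu\le m$. The claim follows from Theorem~\ref{thm:pool} and Lemma~\ref{lem:efx}, neither of which needs integer values.
\end{proof}

\section{Limitations of the Approach}\label{sec:limits}

The restriction on values enters in two different ways.

First, a useful token schedule needs ties or diverse preferences. Suppose that $n\ge2$ and that all agents have positive values and the same strict ranking of the goods. Then Definition~\ref{def:schedule}(ii) forces every lifetime to be zero. Such instances are easy for other reasons~\cite{PR20}, but they show that Lemma~\ref{lem:schedule} does not extend to arbitrary real values.

Second, the bounded ratio between positive values limits both the number of tokens that one agent drops and the number of goods that she can value in an unwanted pool. Without it, a single contested good could displace arbitrarily many tokens.

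The small saving in Theorem~\ref{thm:main}, compared with Theorem~\ref{thm:plus}, has a separate cause. We keep receivers unenvied by separating their lifetimes, and each separation may require a new and much longer window. A way to keep $n^{\Omega(1)}$ short-lived agents unenvied without separating them would give a polynomial saving for EFX as well. Finding one, and removing the dependence on $W$, are the two questions left open by this work.

\end{document}
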